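\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\dd}{\,\mathrm d}

\title{Fixed-Price Bilateral Trade under Negative Dependence:\\
The Exact Ratio for Every Range of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a buyer and a seller have independent values, the best fixed price is known to guarantee exactly $\alpha_\infty=0.7380243\ldots$ of the first-best welfare. We strengthen this theorem in two directions. First, for every $H>1$ we determine the exact ratio $\alpha(H)$ for values in $[1,H]$. It is given by the root of one explicit equation, it is attained, and it equals $\alpha_\infty+\Theta(H^{-1/2})$ for large $H$. Second, we show that independence is not needed. Every one of these constants, including $\alpha_\infty$, remains exact under negative tail dependence, which covers negatively affiliated values. As consequences we obtain the sharp additive loss for values in $[0,1]$, about $0.1292$, and a single random price that meets the guarantee at every welfare threshold.

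The constant $\alpha_\infty$ does not survive under the weaker hypothesis of negative quadrant dependence. There we prove that the ratio lies between $50/69=0.7246\ldots$ and $8/11=0.7272\ldots$. The same bounds hold for a per-unit price in multi-unit trade with an arbitrary number of units.
\end{abstract}

\section{Introduction}

A seller holds an item that is worth $S$ to her and $B$ to a buyer, and both values are private. Efficient trade is in general incompatible with incentives, voluntary participation and budget balance~\cite{MS}. If these requirements are imposed in dominant strategies and in every realization, the available mechanisms are essentially posted prices~\cite{HR}.

Jiang, Gao and Cai~\cite{JGC} and, concurrently, Lin et al.~\cite{Lin} determined the worst-case welfare of the best posted price. Their answer has two limitations. It assumes independent values, and it is approached only by instances with a buyer value that tends to infinity. This paper addresses both.

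\subsection{The fixed-price welfare ratio}

Let $(S,B)$ be nonnegative, with finite means and a known joint law. At price $p$ the final owner has value $W_p=B$ if $S\le p\le B$, and $W_p=S$ otherwise. Put
\[
\OPT=\E\max\{S,B\},\qquad \FP=\sup_{p\ge0}\E W_p .
\]
For $1<H<\infty$, let $\alpha(H)$ be the infimum of $\FP/\OPT$ over independent pairs with values in $[1,H]$. Let $\alpha(\infty)=\alpha_\infty$ be the infimum over all independent pairs with $\OPT>0$.

We use two standard notions of dependence~\cite{Lehmann,EP}. We call $(S,B)$ \emph{negatively tail dependent} if at least one of the following holds, wherever the conditional probabilities are defined.
\begin{enumerate}[leftmargin=3em]
\item[(L)] For every real $b$, $\Pp(B>b\mid S\le s)$ is nonincreasing in $s\in\mathbb R$.
\item[(R)] For every real $s$, $\Pp(S\le s\mid B>b)$ is nondecreasing in $b\in\mathbb R$.
\end{enumerate}
This class contains independent pairs, negatively affiliated pairs, and all pairs in which one value is stochastically decreasing in the other. Either condition implies \emph{negative quadrant dependence} (NQD):
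\[
\Pp(S\le s,\ B>b)\ge\Pp(S\le s)\,\Pp(B>b)\qquad\text{for all }s,b.
\]

\subsection{Prior bounds and the open questions}

For independent values, the guarantee $1-1/e$~\cite{BD} was improved in~\cite{KPV,LRW,CW,GdK} before the exact constant was found in~\cite{JGC,Lin}. Lin et al.\ also give the exact tradeoff between gains from trade and the seller's mean, again over unbounded supports. For arbitrarily correlated values, fixed prices guarantee no constant fraction of welfare~\cite{DS24}. We know of no earlier exact result for a bounded range, or for a class of dependent values with a positive guarantee.

In multi-unit trade with decreasing marginal values, the best guarantee we know of in the literature is $1-1/e$~\cite{GGKLS}. Two units are strictly harder than one: following a numerical bound in~\cite{GdK}, Lin et al.\ exhibit a two-unit instance with ratio below $0.7290804$. Table~\ref{tab} compares these results with ours.

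\begin{table}[t]
\centering\small
\caption{Worst-case welfare ratio of the best fixed price.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Previously & This paper\\
\midrule
Independent, unbounded & $\alpha_\infty$, exact \cite{JGC,Lin} & the case $H=\infty$\\
Independent, values in $[1,H]$ & at least $\alpha_\infty$ & $\alpha(H)$, exact\\
Negatively tail dependent & -- & $\alpha(H)$, exact for $1<H\le\infty$\\
Negatively quadrant dependent & -- & $[0.7246,\,0.7273]$\\
Any number of units & $[1-1/e,\,0.7291]$ \cite{GGKLS,GdK,Lin} & $[0.7246,\,0.7273]$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main results}

For $1\le H<\infty$ and $1<r<3$, define
\begin{gather}
t=\frac{2}{r+1+\sqrt{(r-1)^2+4(H-1)}},\qquad
\Lambda_H(r)=\Bigl(1-\frac1H\Bigr)\frac{\sqrt H\,t}{1-t},\label{eq:t}\\
\Theta_H(r)=\int_t^{(r-1)/r}\frac{\dd x}{x^2-x+\frac1{r+1}} .\notag
\end{gather}
For $H=\infty$, put $t=0$ and $\Lambda_\infty=1$. The integral is a difference of two arctangents.

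\begin{theorem}[Exact ratio for every range]\label{thm:main}
For every $1<H\le\infty$, the equation
\begin{equation}\label{eq:root}
(r-1)\bigl(\Theta_H(r)-r+1\bigr)=\Lambda_H(r)\,e^{-\Theta_H(r)/2}
\end{equation}
has a unique root $r_H\in(1,3)$, and
\begin{equation}\label{eq:alpha}
\alpha(H)=\frac{r_H+1}{\Theta_H(r_H)+2}.
\end{equation}
Moreover:
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item \emph{(Guarantee without independence.)} Every negatively tail dependent pair with values in $[1,H]$ satisfies $\FP\ge\alpha(H)\,\OPT$. For $H=\infty$ this holds for all nonnegative negatively tail dependent pairs with finite means.
\item \emph{(Attainment.)} For each finite $H$, an explicit independent pair attains $\alpha(H)$.
\item \emph{(Rate.)} As $H\to\infty$,
\[
\alpha(H)=\alpha_\infty+\frac{2\alpha_\infty(1-\alpha_\infty)}{\Theta_\infty(r_\infty)}\,H^{-1/2}+O(H^{-1}).
\]
\end{enumerate}
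\end{theorem}

At $H=\infty$, equations \eqref{eq:root} and \eqref{eq:alpha} are those of~\cite{JGC}; our proof does not assume their theorem. Numerically, $\alpha(2)\approx0.924$, $\alpha(10)\approx0.822$ and $\alpha(100)\approx0.765$, and the coefficient in (c) is about $0.268$. These evaluations are not used in any proof.

Equation \eqref{eq:root} also has a unique root $r_1$ at $H=1$, and this root governs the additive loss.

\begin{corollary}[Sharp additive loss]\label{cor:add}
Every negatively tail dependent pair with values in $[0,1]$ satisfies
\[
\OPT-\FP\le\frac{e^{-(r_1-1)/2}}{(r_1+1)(r_1-1)^2}\approx0.1292,
\]
and some independent pair attains equality.
\end{corollary}

The guarantee also holds at all thresholds at once, with no assumption on moments.

\begin{corollary}[One price distribution for all thresholds]\label{cor:dom}
Let $(S,B)$ be any nonnegative negatively tail dependent pair, and let $1<H\le\infty$. There is a random price $P$, independent of $(S,B)$, such that for every $x\ge0$,
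\[
\Pp(W_P>x)\ge\alpha(H)\,\Pp(\max\{S,B\}>x)-\frac{1-\alpha(H)}{H-1}.
\]
For $H=\infty$ the last term is zero.
\end{corollary}

It is natural to ask whether Theorem~\ref{thm:main}(a) extends to all NQD pairs. It does not, but less than $0.014$ is lost.

\begin{theorem}[Quadrant dependence and multiple units]\label{thm:nqd}
Every NQD pair with finite means satisfies $\FP\ge\frac{50}{69}\OPT$. The best per-unit price achieves the same fraction in multi-unit bilateral trade with independent agents, decreasing marginal values and any number of units. In neither statement can $50/69$ be replaced by a constant larger than $8/11$.
\end{theorem}

Unlike Theorem~\ref{thm:main}, this result is not exact. We do not determine the NQD constant or the multi-unit constant, and we do not settle the two-unit conjecture of~\cite{Lin}.

\subsection{Approach}

Under negative tail dependence, the function $\Pp(S\le s,B>b)$ lies above a product on $\{s\le b\}$ and agrees with that product on the diagonal. First-best gains see only the diagonal, and fixed-price gains are monotone in the other values. This reduces (a) to an inequality for two functions of one variable.

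We then use the worst-case seller of Liu, Ren and Wang~\cite{LRW}, together with the inverse-call coordinates and the logarithmic convexity of~\cite{JGC}. A bounded range adds a cost for the length of the support. As a result both probability constraints bind, one at each end. We handle the new constraint by cutting the problem at a specific point and redistributing weights, using monotonicity of the buyer's survival function. Two explicit potentials then bound every competitor. Lin et al.~\cite{Lin} also certify the unbounded problem by direct comparison, in other coordinates. The middle arc of our extremal pair solves the same equation as in both papers.

For Theorem~\ref{thm:nqd} we first cut off the buyer's upper tail; a tail normalization for two units appears in~\cite{Lin}. We then use a price measure with two density levels and a single covariance inequality.

\subsection{Further related work and organization}

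Bayesian mechanisms can beat fixed prices~\cite{DS26}, and their sharp welfare ratio for independent values is determined in~\cite{LQW}. Guarantees of the form in Corollary~\ref{cor:dom} are known in the study of prophet inequalities as approximate stochastic dominance; see, for example,~\cite{BC}.

Section~\ref{sec:prelim} treats dependence. Section~\ref{sec:red} derives the control problem and Section~\ref{sec:sol} solves it. Section~\ref{sec:ratio} proves the guarantees, and Section~\ref{sec:ext} gives the extremal pairs and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:nqd} proves Theorem~\ref{thm:nqd} and can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries and dependence}\label{sec:prelim}

Write
\[
m=\E S,\qquad I=\E(B-S)_+,\qquad g(p)=\E[(B-S)\one\{S\le p\le B\}],\qquad M=\sup_pg(p).
\]
Then $\OPT=m+I$ and $\FP=m+M$. A ratio of at least $1/(1+h)$ therefore means
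\begin{equation}\label{eq:target}
I-hm\le(1+h)M .
\end{equation}
Let $J(s,b)=\Pp(S\le s,B>b)$. On the event $\{S\le p<B\}$, split $B-S=(p-S)+(B-p)$. Tonelli's theorem gives
\begin{equation}\label{eq:J}
I=\int_0^\infty J(p,p)\dd p,\qquad
g(p)\ge\int_0^pJ(s,p)\dd s+\int_p^\infty J(p,b)\dd b .
\end{equation}

\begin{lemma}[Product minorant]\label{lem:minor}
If $(S,B)$ is negatively tail dependent, there are functions $F,Q:[0,\infty)\to[0,1]$, with $F$ measurable and $Q$ nonincreasing, such that
\[
F(p)\ge\Pp(S\le p),\qquad F(p)Q(p)=J(p,p),\qquad F(s)Q(b)\le J(s,b)\quad(s\le b).
\]
\end{lemma}

\begin{proof}
Under (L), take $F(p)=\Pp(S\le p)$ and $Q(p)=\Pp(B>p\mid S\le p)$, with $Q(p)=1$ if $F(p)=0$. For $s\le b$ and $F(s)>0$,
\[
Q(b)\le\Pp(B>b\mid S\le s)\le Q(s).
\]
This gives both the last inequality of the lemma and the monotonicity of $Q$.

Under (R), take $Q(p)=\Pp(B>p)$ and $F(p)=\Pp(S\le p\mid B>p)$, with $F(p)=1$ if $Q(p)=0$. For $s\le b$ and $Q(b)>0$, compare the buyer thresholds $-1$, $s$ and $b$. This gives
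\[
\Pp(S\le s)\le F(s)\le\Pp(S\le s\mid B>b),
\]
which proves the remaining claims.
\end{proof}

\section{Reduction to a variational problem}\label{sec:red}

\subsection{Parameters and the reference arc}

Put $\kappa=1/(r+1)$, $a=(r-1)/r$ and $d(x)=x^2-x+\kappa$. For $1<r<3$ we have $d>0$ everywhere. Direct substitution gives
\begin{equation}\label{eq:dvalues}
d(a)=\kappa/r^2,\qquad d(t)=H\kappa t^2\quad(H<\infty).
\end{equation}

\begin{lemma}[Unique root]\label{lem:root}
For $1\le H\le\infty$, equation \eqref{eq:root} has exactly one root in $(1,3)$, and $t<a$ at this root. Moreover, $r_H\to r_\infty$ as $H\to\infty$.
\end{lemma}

\begin{proof}
As $r$ grows, $a$ increases, while $t$, $\kappa$ and $\Lambda_H$ do not. Where $t\ge a$, the left side of \eqref{eq:root} is negative and the right side is nonnegative. The set where $t<a$ is an interval with right endpoint $3$. On this interval $\Theta_H'\ge a'/d(a)=r+1>1$. Thus the right side is nonincreasing, and the left side is strictly increasing once it is nonnegative.

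Near the left end of the interval, the left side is the smaller one. As $r\uparrow3$ we have $\Theta_H\to\infty$, because $d$ tends to $(x-\frac12)^2$ and $\frac12$ stays inside $(t,a)$. Hence the difference of the two sides has exactly one zero and changes sign there. Both sides converge pointwise as $H\to\infty$, so the roots converge.
\end{proof}

Until the end of Section~\ref{sec:sol}, fix $1\le H<\infty$, and take $r=r_H$ and $\Theta=\Theta_H(r)$. Define
\begin{equation}\label{eq:params}
\eta=\frac{\kappa\sqrt H\,t\,e^{-\Theta/2}}{(r-1)(1-t)},\qquad
\delta=\frac\eta H,\qquad h=\eta-\delta\ge0 .
\end{equation}
In this notation, \eqref{eq:root} reads
\begin{equation}\label{eq:fixed}
1+h=\kappa(\Theta+2).
\end{equation}
For $t\le x\le a$, define the \emph{reference arc}
\[
c(x)=(1-t)\exp\int_t^x\frac{y\dd y}{d(y)},\qquad q_*(x)=\frac{\eta\,c(x)\,x}{d(x)} .
\]
We also put
\[
c_0=\frac{1-t}{1+t},\qquad c_1=1-t=c(t),\qquad c_2=c(a),\qquad q_0=q_*(t).
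\]

\begin{lemma}\label{lem:arc}
The function $q_*$ is increasing and $q_*(a)=1$. Moreover,
\[
\eta c_2=\frac1{r(r^2-1)},\qquad (\eta+q_0)t^2=\delta .
\]
\end{lemma}

\begin{proof}
We have $\int_t^ay\dd y/d(y)=\frac12\log(d(a)/d(t))+\Theta/2$. By \eqref{eq:dvalues}, $c_2=(1-t)e^{\Theta/2}/(r\sqrt H\,t)$. This gives the value of $\eta c_2$, and then $q_*(a)=1$. Next, $(\log q_*)'=1/x+(1-x)/d(x)>0$. Finally, $q_0=\eta t(1-t)/d(t)$, so $\eta+q_0=\eta\kappa/d(t)=\delta/t^2$.
\end{proof}

The guarantees all come from the following inequality.

\begin{proposition}\label{prop:key}
Let $T,M>0$. Let $F,Q:[0,T]\to[0,1]$, with $F$ measurable and $Q$ nonincreasing, and put $A(p)=\int_0^pF$ and $C(p)=\int_p^TQ$. If $FC+AQ\le M$ almost everywhere, then
\[
\mathcal P:=\int_0^T\bigl(FQ-h(1-F)-\delta\bigr)\dd p\le(1+h)M .
\]
\end{proposition}

By rescaling $p$ we may take $M=1$. Put $b=C(0)$. Since $\mathcal P\le b$, we may assume $b>1$. The proof occupies the rest of this section and the next one.

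\subsection{Eliminating the seller}

Where $C>0$, use $c=C(p)$ as the coordinate, and let $q(c)=Q(p(c))$. The function $q:(0,b)\to(0,1]$ is nondecreasing, and $\dd p=-\dd c/q$. Define
\begin{equation}\label{eq:N}
Y(c)=\int_{c_0}^cq,\qquad
N(c)=Y(c)+
\begin{cases}
q_0(c_0-c^2),&c_0\le c\le c_1,\\
\eta c^2-hc_0,&c\ge c_1 .
\end{cases}
\end{equation}
Lemma~\ref{lem:arc} gives
\begin{equation}\label{eq:match}
h+q_0=(\eta+q_0)(1-t^2),\qquad c_1^2=c_0(1-t^2).
\end{equation}
Hence the two cases in \eqref{eq:N} agree at $c_1$, and the term added to $Y$ is positive.

\begin{lemma}[Control representation]\label{lem:control}
We have
\[
\mathcal P\le c_0+\int_{c_0}^b\Bigl(1-\frac{N(c)}{q(c)\,c}\Bigr)\frac{\dd c}c .
\]
\end{lemma}

\begin{proof}
Let $C(p_0)=c_0$, and put $\widehat A(p)=C(p)\int_0^pC^{-2}$ on $[0,p_0]$. The constraint says that $(A/C)'\le C^{-2}$, so $A\le\widehat A$. Since $Q$ is nonnegative and nonincreasing, integration by parts gives $\int_0^{p_0}FQ\le\int_0^{p_0}\widehat A'Q$. On $[p_0,T]$ the integrand of $\mathcal P$ is at most $Q-\delta$. Therefore
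\[
\mathcal P\le\int_0^{p_0}\widehat A'Q\dd p+h\widehat A(p_0)-\eta p_0+c_0-\delta(T-p_0).
\]
Let $R(c)=\int_c^b\dd y/(q(y)y^2)$. Then $\widehat A=cR$ and $\widehat A'=1/c-qR$, and also $T-p_0\ge\int_0^{c_0}\dd c/q$. Changing variables and exchanging the order of integration yields
\[
\mathcal P\le c_0+\int_{c_0}^b\Bigl(\frac1c-\frac{Y+\eta c^2-hc_0}{qc^2}\Bigr)\dd c-\delta\int_0^{c_0}\frac{\dd c}q .
\]
The bound in the lemma exceeds this one by $\int_0^{c_1}\omega(c)\dd c/q(c)$, where
\[
\omega=\delta\ \text{ on }(0,c_0),\qquad
\omega=\eta+q_0-(h+q_0)\,c_0/c^2\ \text{ on }(c_0,c_1).
\]
By \eqref{eq:match}, $\omega\le0$ on $(c_0,c_1)$. Its total integral is
\[
\int_0^{c_1}\omega=(\eta+q_0)\Bigl(t^2c_0+tc_0-(1-t^2)\frac t{1+t}\Bigr)=0 .
\]
Since $1/q$ is nonincreasing, $\int_0^{c_1}\omega/q\ge q(c_0)^{-1}\int_0^{c_1}\omega=0$.
\end{proof}

\section{Global solution of the variational problem}\label{sec:sol}

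We call $1-N/(qc)$ the \emph{reward}; it is integrated against $\dd c/c$. A dot denotes the derivative with respect to $\log c$.

\subsection{The flat part}

For the constant control $q\equiv q_0$, the state on $[c_0,c_1]$ is $N_*(c)=q_0c(1-c)$.

\begin{lemma}\label{lem:flat}
The total reward on $[c_0,c_1]$ is at most $c_1-c_0+t^2\log\bigl(N(c_1)/N_*(c_1)\bigr)$.
\end{lemma}

\begin{proof}
Write $q=q_0e^u$. Apply $e^y\ge1+y$ to each exponential in
\[
\frac{N(c)}{q(c)}=\int_{c_0}^ce^{u(\sigma)-u(c)}\dd\sigma+(c_0-c^2)e^{-u(c)} .
\]
This gives $N(c)/q(c)\ge c(1-c)(1-u(c))+\int_{c_0}^cu$. So the total reward is at most
\[
c_1-c_0+\int_{c_0}^{c_1}u(c)\Bigl(\frac{1-c}c-\frac1c+\frac1{c_1}\Bigr)\dd c
=c_1-c_0+\frac t{1-t}\int_{c_0}^{c_1}u .
\]
The ratio $N(c_1)/N_*(c_1)$ is a weighted average of the values $e^{u(\sigma)}$ and the value $1$. The weight of $\dd\sigma$ is $1/(t(1-t))$. By concavity of the logarithm,
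\[
\log\frac{N(c_1)}{N_*(c_1)}\ge\frac1{t(1-t)}\int_{c_0}^{c_1}u ,
\]
and the claim follows.
\end{proof}

\subsection{Two potentials}

For any positive, locally Lipschitz function $Z(c)$, put
\[
\Gamma_Z(x)=-1+2x+x^2\,\frac{2\eta c^2-\dot Z}{Z}.
\]
For $c>c_1$ the state satisfies $\dot N=qc+2\eta c^2$. The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{eq:amgm}
1-\frac N{qc}\le-\Gamma_N(x)\qquad\text{for every real }x .
\end{equation}

\paragraph{The terminal potential.}
Let $\rho(c)>1$ solve $\eta c\,\rho(\rho^2-1)=1$. Put $\xi=1-1/\rho$ and $n(c)=c\,\xi(c)$. The function $\xi$ is decreasing, and $\rho(c_2)=r$ by Lemma~\ref{lem:arc}. With $\beta=\sqrt{c^2+(c-N)/\eta}$, define
\[
\Psi(c,N)=
\begin{cases}
0,&N\ge c,\\
\eta(\beta-c)^2/c,&n(c)\le N\le c,\\
\Psi_0(c)+\xi(c)^2\log\bigl(n(c)/N\bigr),&0<N\le n(c),
\end{cases}
\qquad
\Psi_0=\frac{\rho-1}{\rho(\rho+1)} .
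\]
In the middle region, $\partial_N\Psi=-\lambda$ with $\lambda=1/c-1/\beta$. On the curve $N=n(c)$ we have $\beta=\rho c$, so there $\Psi=\Psi_0$ and $\lambda=\xi^2/n$. Thus $\Psi$ is nonnegative and $C^1$.

\begin{lemma}\label{lem:Psi}
We have $\dot\Psi_0=\Gamma_n(\xi)$. Along the trajectory, $1-N/(qc)+\dot\Psi\le0$ for almost every $c>c_1$.
\end{lemma}

\begin{proof}
Along any curve $Z(c)$ in the middle region, differentiation gives
\[
\dot\Psi=Z/c-1+\lambda\,(c+2\eta c^2-\dot Z).
\]
Taking $Z=n$ proves the first claim. Taking $Z=N$ gives
\[
1-\frac N{qc}+\dot\Psi=(1-q)\Bigl(\lambda c-\frac N{qc}\Bigr).
\]
This is nonpositive, because $\beta\le\rho c$ implies $\lambda c\le\xi\le N/c$.

Where $N\ge c$, the reward is nonpositive and $\dot\Psi=0$. Where $N<n$, we use that $\xi$ is decreasing:
\[
\dot\Psi=\Gamma_n(\xi)+\xi^2\Bigl(\frac{\dot n}n-\frac{\dot N}N\Bigr)+2\xi\dot\xi\log\frac nN
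\le-1+2\xi+\xi^2\Bigl(\frac{2\eta c^2}n-\frac{\dot N}N\Bigr)\le\Gamma_N(\xi).
\]
Now apply \eqref{eq:amgm}.
\end{proof}

\paragraph{The interior potential.}
For $c_1\le c\le c_2$, let $x=x(c)$ be the parameter of the reference arc. Put
\[
N_*(c)=\frac{\eta c^2x^2}{d(x)},\qquad
\Phi(c,N)=\Psi_0(c_2)+\int_x^a\frac{y(1-y)}{d(y)}\dd y-x^2\log\frac N{N_*(c)} .
\]
This definition of $N_*$ agrees with the earlier one at $c_1$. At the other end, $x=\xi=a$ and $N_*(c_2)=ac_2=n(c_2)$. Consequently,
\begin{equation}\label{eq:glue}
\Phi(c_2,N)=\Psi(c_2,N)\qquad\text{for }0<N\le n(c_2).
\end{equation}

\begin{lemma}\label{lem:Phi}
Along any positive Lipschitz curve $Z$ on a subinterval of $[c_1,c_2]$, we have $\dot\Phi\le\Gamma_Z(x)$ almost everywhere. Moreover, $\Phi(c,n(c))\ge\Psi_0(c)$ on $[c_1,c_2]$.
\end{lemma}

\begin{proof}
Write $d=d(x)$. We have $\dot x=d/x$ and $\dot N_*/N_*=1/x+2d/x^2$. Hence
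\[
\dot\Phi=-1+2x-x^2\frac{\dot Z}Z+2d\Bigl(1-\log\frac Z{N_*}\Bigr).
\]
The first claim follows from $1-\log y\le1/y$ and $dN_*=\eta c^2x^2$.

Since $\xi$ is decreasing, $\dot n/n\le1$, so $\Gamma_n$ is increasing on $[0,1]$. On $[c_1,c_2]$ we have $x\le a\le\xi$. Along $Z=n$ it follows that
\[
\dot\Phi\le\Gamma_n(x)\le\Gamma_n(\xi)=\dot\Psi_0 .
\]
The two functions agree at $c_2$, which proves the second claim.
\end{proof}

\subsection{Exact value of the control problem}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $q\le1$ and $q_0\le1$,
\[
N(c_1)\le c_1-c_1^2=tc_1\le ac_1\le n(c_1).
\]
Let $\hat c$ be the first $c\ge c_1$ at which $N(c)=n(c)$, or $c=c_2$, or $c=b$. Then $N(\hat c)\le n(\hat c)$.

We claim that the total reward on $[\hat c,b]$ is at most $\Phi(\hat c,N(\hat c))$. If $\hat c=b$, this reward is zero, and
\[
\Phi(b,N(b))\ge\Phi(b,n(b))\ge\Psi_0(b)\ge0 .
\]
Otherwise Lemma~\ref{lem:Psi} and $\Psi\ge0$ bound the reward by $\Psi(\hat c,N(\hat c))$. This is at most $\Phi(\hat c,N(\hat c))$, by Lemma~\ref{lem:Phi} if $N(\hat c)=n(\hat c)$ and by \eqref{eq:glue} if $\hat c=c_2$.

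On $[c_1,\hat c]$, inequality \eqref{eq:amgm} and Lemma~\ref{lem:Phi} bound the reward by $-\dot\Phi$. So the total reward on $[c_1,b]$ is at most $\Phi(c_1,N(c_1))$. Now add Lemma~\ref{lem:flat}. The logarithms cancel because $x(c_1)=t$, and Lemma~\ref{lem:control} gives
\[
\mathcal P\le c_1+\Psi_0(c_2)+\int_t^a\frac{y(1-y)}{d(y)}\dd y
=1-t+\frac{r-1}{r(r+1)}+\kappa\Theta-(a-t)=\kappa(\Theta+2).
\]
By \eqref{eq:fixed}, the last expression is $1+h$.
\end{proof}

\section{The exact approximation ratio}\label{sec:ratio}

Write $h_H$ and $\delta_H$ for the parameters in \eqref{eq:params}, and define $h_\infty$ by \eqref{eq:fixed} at $H=\infty$. Thus $1/(1+h_H)$ is the right side of \eqref{eq:alpha}. Lemma~\ref{lem:root} implies $h_H\to h_\infty$ and $\delta_H\to0$.

\begin{theorem}[Universal guarantee]\label{thm:univ}
Let $(S,B)$ be negatively tail dependent with finite means. For all $T>0$ and $1\le H<\infty$,
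\begin{equation}\label{eq:univ}
\int_0^TJ(p,p)\dd p-h_Hm-\delta_HT\le(1+h_H)M .
\end{equation}
Consequently, $\FP\ge\OPT/(1+h_\infty)$. If the values lie in $[1,H]$ with $H>1$, then $\FP\ge\OPT/(1+h_H)$.
\end{theorem}

\begin{proof}
Restrict the functions $F,Q$ of Lemma~\ref{lem:minor} to $[0,T]$. By \eqref{eq:J}, $FC+AQ\le M$. Also $FQ=J(p,p)$ and $\int_0^T(1-F)\le m$. Apply Proposition~\ref{prop:key} with any $M'>M$ and let $M'\downarrow M$. This proves \eqref{eq:univ}.

Letting first $H\to\infty$ and then $T\to\infty$ gives \eqref{eq:target} with $h=h_\infty$. For values in $[1,H]$, apply \eqref{eq:univ} to $(S-1,B-1)$ with $T=H-1$. Since $\delta_H(H-1)=h_H$, we obtain \eqref{eq:target} with $h=h_H$.
\end{proof}

\begin{lemma}[Dependence on the range]\label{lem:rate}
As $H\to\infty$,
\[
h_H=h_\infty-\frac{2h_\infty}{\Theta_\infty(r_\infty)}H^{-1/2}+O(H^{-1}).
\]
\end{lemma}

\begin{proof}
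Put $\epsilon=H^{-1/2}$. The quantity $t/\epsilon=1-(r+1)\epsilon/2+O(\epsilon^2)$ extends smoothly to $\epsilon=0$. Hence so do the two functions
\[
h_+=\kappa(\Theta_H+2)-1,\qquad h_-=\frac{\kappa\Lambda_He^{-\Theta_H/2}}{r-1}.
\]
They both equal $h_H$ at the root. At $\epsilon=0$ we have $\partial_\epsilon\Theta_H=-1/\kappa$, which gives $\partial_\epsilon h_+=-1$ and $\partial_\epsilon\log h_-=1$.

For the derivatives in $r$ at $\epsilon=0$, use the identity
\[
(4\kappa-1)\int_0^a\frac{\dd x}{d(x)^2}=\Bigl[\frac{2x-1}{d(x)}\Bigr]_0^a+2\Theta_\infty .
\]
It yields $\Theta_\infty'=(4+2\kappa\Theta_\infty)/(3-r)$, and substitution then gives
\[
\partial_rh_+=-(1-2\kappa)\,\partial_r\log h_->0 .
\]
So the implicit function theorem applies. Along the root, the derivative $h'$ in $\epsilon$ at $0$ satisfies $h'+(1-2\kappa)h'/h=-2\kappa$. Since $h+1-2\kappa=\kappa\Theta$, we get $h'=-2h/\Theta$.
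\end{proof}

\section{Matching extremal distributions}\label{sec:ext}

Fix $1\le H<\infty$, with the notation of Section~\ref{sec:red}. Put
\[
p_1=(r-1)c_2,\qquad p_2=p_1+\frac{a-t}\eta,\qquad T=p_2+\frac{c_1}{q_0}.
\]
On $[p_1,p_2]$ use the parameter $x=a-\eta(p-p_1)$. Define
\[
\bigl(F(p),Q(p)\bigr)=
\begin{cases}
\bigl(1/(rc_2),\ 1\bigr),&0\le p\le p_1,\\
\bigl((1-x)/c(x),\ q_*(x)\bigr),&p_1\le p\le p_2,\\
\bigl(1,\ q_0\bigr),&p_2\le p<T,
\end{cases}
\]
with $F=1$ and $Q=0$ from $T$ on. Both functions are continuous on $[0,T)$. The function $F$ is nondecreasing, and $Q$ is nonincreasing by Lemma~\ref{lem:arc}. Let $S$ and $B$ be independent, with distribution function $F$ and survival function $Q$ respectively. The seller has an atom at $0$, and the buyer has an atom at $T$.

\begin{proposition}\label{prop:ext}
This pair has values in $[0,T]$ and satisfies $M=1$ and $I-hm-\delta T=1+h$.
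\end{proposition}

\begin{proof}
On $[p_1,p_2]$ we have $C=c(x)$ and $A=d(x)/(\eta c(x))$. Indeed, these expressions have derivatives $-Q$ and $F$ in $p$, and they take the correct values $C(p_2)=c_1$ and $A(p_1)=a$. So $FC=1-x$ and $AQ=x$ on this interval. On the two outer intervals $F$ and $Q$ are constant, and hence so is $FC+AQ$. By independence,
\[
g(p)=F(p)C(p)+A(p)\Pp(B\ge p)=1\qquad(0\le p\le T),
\]
and $g=0$ beyond $T$. Thus $M=1$ and $A(T)=1/q_0$.

Integrating over the three intervals gives
\[
I=a+\int_t^a\frac{x(1-x)}{d(x)}\dd x+c_1=1+\kappa\Theta .
\]
Since $m=T-A(T)$, we have $hm+\delta T=\eta T-h/q_0$. By \eqref{eq:dvalues} and Lemma~\ref{lem:arc},
\[
\eta T=\frac1{r(r+1)}+a-t+\frac{d(t)}t=\frac\kappa t-\kappa,
\qquad
\frac h{q_0}=\frac{d(t)-\kappa t^2}{t(1-t)}=\frac\kappa t+\kappa-1 .
\]
Therefore $hm+\delta T=1-2\kappa$, and \eqref{eq:fixed} finishes the proof.
\end{proof}

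\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:root} gives the root, and Theorem~\ref{thm:univ} gives the guarantee $1/(1+h_H)$. For $1<H<\infty$, map the pair of Proposition~\ref{prop:ext} affinely from $[0,T]$ onto $[1,H]$. Since $\delta(H-1)=h$, the resulting pair satisfies \eqref{eq:target} with equality. This proves \eqref{eq:alpha}, (a) and (b) for finite $H$.

The same pairs show that $\alpha_\infty\le\lim_{H\to\infty}1/(1+h_H)=1/(1+h_\infty)$, which settles $H=\infty$. Part (c) follows from Lemma~\ref{lem:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:add}]
At $H=1$ we have $h=0$, $t=1/r$ and $\Theta=r-1$, so $\delta_1$ is the stated constant. Inequality \eqref{eq:univ} with $T=1$ says that $I-M\le\delta_1$. The pair of Proposition~\ref{prop:ext}, rescaled to $[0,1]$, attains equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
Let $\mathcal F$ be the convex set of bounded, continuous, strictly increasing functions on $[0,\infty)$ with values in $[1,H]$. For $H=\infty$, allow all nonnegative values. If $\varphi\in\mathcal F$, then $(\varphi(S),\varphi(B))$ is negatively tail dependent. Prices outside the image of $\varphi$ produce no trade for this pair. Theorem~\ref{thm:main} therefore gives
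\[
\sup_p\E\varphi(W_p)\ge\alpha(H)\,\E\varphi(\max\{S,B\}).
\]
Set $W_\infty=S$. By Fatou's lemma, $p\mapsto\E\varphi(W_p)$ is upper semicontinuous on the compact space $[0,\infty]$.

Fan's minimax theorem~\cite{Fan} allows supremum and infimum to be exchanged when the payoff is concave and upper semicontinuous on a compact convex set in one variable, and convex in the other. Apply it to probability measures on $[0,\infty]$ and to $\mathcal F$. We obtain one random price $P$ that satisfies the displayed guarantee for every $\varphi\in\mathcal F$. Since $W_0\ge S$, any mass at $\infty$ can be moved to $0$.

Finally, let $\varphi$ converge boundedly and pointwise to $1+(H-1)\one_{(x,\infty)}$, or to $\one_{(x,\infty)}$ if $H=\infty$.
\end{proof}

\section{Quadrant dependence and multiple units}\label{sec:nqd}

Apart from the notation of Section~\ref{sec:prelim}, all symbols in this section are local. Fix
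\[
h=0.38,\qquad w=0.358,\qquad \gamma=h+w=0.738,\qquad k=h+\gamma=1.118 .
\]
Note that $1/(1+h)=50/69$.

\subsection{Removing the buyer's tail}

\begin{lemma}\label{lem:tail}
Suppose that $I\le h(1+m)$ for every bounded NQD pair that satisfies
\begin{equation}\label{eq:budget}
g(p)\le\Pp(S>p)\qquad\text{for $p=0$ and almost every $p>0$}.
\end{equation}
Then \eqref{eq:target} holds for every NQD pair with finite means.
\end{lemma}

\begin{proof}
By scaling, it suffices to show that $M\le1$ implies $I-hm\le1+h$. This is clear if $\E B\le1$. Otherwise choose $L>0$ with $\E(B-L)_+=1$.

The pair $(\min\{S,L\},\min\{B,L\})$ is NQD. Mark its quantities with a circle. For $p<L$,
\[
1\ge g(p)=g^\circ(p)+\int_L^\infty J(p,b)\dd b\ge g^\circ(p)+\Pp(S\le p).
\]
For $p>L$ we have $g^\circ(p)=0$. So the truncated pair satisfies \eqref{eq:budget}. Finally, $I\le I^\circ+1$ and $m^\circ\le m$.
\end{proof}

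\subsection{A family of price measures}

For $\theta>0$, define
\begin{gather*}
z=\frac1w\Bigl(h\theta^2-(1-h)\theta+\frac{k^2}{4\gamma}\Bigr),\qquad
b_0=\frac k{2\gamma\theta},\qquad b_1=b_0+\frac z\theta,\qquad V=\gamma b_0^2,\\
\Pi(p)=1-\frac k\theta+\gamma p-w(p-b_1)_+,\qquad s_0=\frac{(k/\theta-1)_+}\gamma .
\end{gather*}
With $\theta_0=31/38$ and $y=\theta-\theta_0$, completing the square gives
\begin{equation}\label{eq:z}
z\ge0.4763+1.06\,y^2 .
\end{equation}
In particular $z+\theta/\gamma>1>k/(2\gamma)$, which implies $s_0<b_1$.

Let $\mu$ be the measure on $[0,\infty)$ with $\mu[0,p]=\Pi(p)_+$. It has density $\gamma$ on $(s_0,b_1)$ and density $h$ beyond $b_1$. Its only other mass is an atom at $0$, present when $\theta>k$. Put
\[
\psi(s,b)=(b-s)_+\bigl(1-\mu[s,b]\bigr)+\mu[0,s)-h(1+s).
\]

\begin{lemma}[Pointwise bounds]\label{lem:cert}
There is a bounded nonincreasing function $\ell$ such that, for all $b\ge0$,
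\[
\psi(s,b)\le\ell(b)\quad\text{if }0\le s\le s_0,\qquad
\psi(s,b)\le-\theta\,\ell(b)\quad\text{if }s\ge s_0\text{ and }s>0 .
\]
\end{lemma}

\begin{proof}
The definitions give the two identities
\begin{align}
\Pi(s)-h(1+s)&=-\theta(V-h)-w(b_1-s)_+,\label{eq:id1}\\
b(1-\Pi(b))&=V-\gamma(b-b_0)^2+wb(b-b_1)_+ .\label{eq:id2}
\end{align}
Let $K(b)=\theta\gamma(b-b_0)_+^2-\theta wb(b-b_1)_+$. For $\tau\ge0$,
\begin{equation}\label{eq:K}
K(b_1+\tau)=\frac{\gamma z^2}\theta+k\Bigl(z-\frac w{2\gamma}\Bigr)\tau+\theta h\tau^2 .
\end{equation}
Since $z>w/(2\gamma)$, the function $K$ is nonnegative and nondecreasing. We take
\[
\ell(b)=V-h-\frac1\theta\min\Bigl\{K(b),\frac1{4h}\Bigr\}.
\]

\emph{Low sellers.} By \eqref{eq:id2}, $\psi(0,b)\le b(1-\Pi(b))-h\le\ell(b)$. Now let $0<s\le s_0$, so that $\theta<k$. If $\Pi(b)\le1+h$, then $\psi(s,b)\le\psi(0,b)$, and we are done.

If $\Pi(b)>1+h$, then $b>s$ and $\psi(s,b)\le-h(1+b)$. In this case $\gamma b>k/\theta$, so
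\[
\theta(V+hb)\ge\frac k{4\gamma}+\frac{hk}\gamma>0.95>\frac1{4h}.
\]
Hence $-h(1+b)\le\ell(b)$.

\emph{High sellers.} Let $s\ge s_0$ and $s>0$, and put $j=(b-s)_+$. By \eqref{eq:id1},
\[
\psi(s,b)=\Delta-\theta(V-h),\qquad \Delta:=j(1-\mu[s,b])-w(b_1-s)_+ .
\]
We have $\Delta\le j(1-hj)\le1/(4h)$. It remains to prove $\Delta\le K(b)$. This is clear if $j=0$, so assume $j>0$. Put $e_0=(1-w)^2/(4\gamma)<0.13963$.

If $b\le b_1$, then
\[
\Delta=(1-w)j-\gamma j^2-w(b_1-b)\le e_0-w(b_1-b).
\]
On the other hand, minimizing a quadratic in $b-b_0$ gives
\[
K(b)+w(b_1-b)\ge\frac{wz}\theta-\frac{w^2}{4\gamma\theta}
=h\Bigl(\theta+\frac1\theta+1\Bigr)-1\ge0.14>e_0 .
\]
This settles the case $b\le b_1$.

Now let $b>b_1$. If $s>b_1$, shift both values down by $s-b_1$. This preserves $\Delta$ and does not increase $K(b)$. So we may write $s=b_1-\sigma$ and $b=b_1+\tau$ with $\sigma,\tau\ge0$. By \eqref{eq:z},
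\[
\gamma z^2\ge0.16742+0.745\,y^2 .
\]
If $\theta\le1/4$, this gives $K(b)>0.66>1/(4h)\ge\Delta$. Assume from now on that $\theta\ge1/4$. Maximizing over $\sigma$ gives
\[
\Delta=\sigma(1-w-k\tau)-\gamma\sigma^2+\tau-h\tau^2\le\frac{(1-w-k\tau)^2}{4\gamma}+\tau-h\tau^2 .
\]
Together with \eqref{eq:K}, this yields
\[
K(b)-\Delta\ge\frac{\gamma z^2}\theta-e_0-\lambda\tau+\Bigl(h\theta-\frac{w^2}{4\gamma}\Bigr)\tau^2,
\qquad
\lambda:=1-\frac{k(1-2w)}{2\gamma}-kz .
\]
By \eqref{eq:z}, $\lambda\le0.2524-1.18\,y^2$. Also $w^2/\gamma<0.1737$. Minimize over $\tau\ge0$ and multiply by $\theta$. It then suffices to show that
\begin{equation}\label{eq:final}
0.16742+0.745\,y^2-0.13963\,\theta\ \ge\ \frac{(0.2524-1.18\,y^2)_+^2}{1.52-0.1737/\theta}.
\end{equation}
Four ranges of $\theta$ cover all cases:
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Range & Left side is at least & Right side is at most\\
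\midrule
$1/4\le\theta\le0.6$ & $0.083$ & $0.078$\\
$0.6\le\theta\le\theta_0$ & $0.0535$ & $0.052$\\
$0\le y\le0.2$ & $0.0535-0.14y+0.745y^2$ & $0.04875-0.41y^2$\\
$y\ge0.2$ & $0.0535$ & $0.04875$\\
\bottomrule
\end{tabular}
\end{center}
In the third row the difference is $0.00475-0.14y+1.155y^2$, and its discriminant $0.0196-0.021945$ is negative. This proves \eqref{eq:final}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nqd}}

\paragraph{The guarantee.}
By Lemma~\ref{lem:tail}, we may take a bounded NQD pair satisfying \eqref{eq:budget}. If $S=0$ almost surely, then $I=g(0)=0$. Otherwise we choose $\theta>0$ and a nonincreasing function $\chi:[0,\infty)\to[0,1]$ with $\E\chi(S)=\theta/(1+\theta)$, as follows.

If $\Pp(S=0)\ge k/(1+k)$, take $\chi=\one_{\{0\}}$. Then $\theta\ge k$ and $s_0=0$.

If not, note that $s_0$ decreases continuously from $\infty$ to $0$ as $\theta$ runs through $(0,k)$. So some $\theta\in(0,k)$ satisfies
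\[
\Pp(S<s_0)\le\frac\theta{1+\theta}\le\Pp(S\le s_0).
\]
Let $\chi$ equal $1$ below $s_0$ and $0$ above $s_0$, and choose $\chi(s_0)$ to give the required mean.

In both cases, Lemma~\ref{lem:cert} gives $\psi(s,b)\le\bigl(\chi(s)-\theta(1-\chi(s))\bigr)\ell(b)$. Integrating \eqref{eq:budget} against $\mu$, we obtain
\begin{align*}
I-h(1+m)&\le I-h(1+m)+\int\bigl(\Pp(S>p)-g(p)\bigr)\dd\mu(p)\\
&=\E\,\psi(S,B)\le(1+\theta)\operatorname{Cov}\bigl(\chi(S),\ell(B)\bigr)\le0 .
\end{align*}
The last step holds because bounded nonincreasing functions of an NQD pair have nonpositive covariance~\cite{Lehmann}.

\paragraph{Multiple units.}
With $n$ units, the seller's marginal costs are $0\le S_1\le\dots\le S_n$ and the buyer's marginal values are $B_1\ge\dots\ge B_n\ge0$. The two vectors are independent and integrable. At price $p$, unit $i$ is traded exactly when $S_i\le p\le B_i$. The first-best welfare is $\sum_i\E\max\{S_i,B_i\}$.

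Draw $i$ uniformly and independently, and put $(S,B)=(S_i,B_i)$. Both welfare benchmarks are $n$ times those of this pair. The probabilities $\Pp(S_i\le s)$ and $\Pp(B_i>b)$ are both nonincreasing in $i$. Chebyshev's sum inequality therefore shows that $(S,B)$ is NQD, and the guarantee applies.

\paragraph{The upper bound.}
Take three units and a small $\varepsilon>0$. The seller's vector is $(0,0,0)$ or $(4+\varepsilon,7+\varepsilon,7+\varepsilon)$, each with probability $1/2$. The buyer's vector is $(7,4,4)$ with probability $1-\varepsilon$. With probability $\varepsilon$, all three of the buyer's values are $5/\varepsilon$.

For the associated NQD pair, up to errors $O(\varepsilon)$, we have $m=3$ and $I=8$. Up to the same error, the gain of a price $p$ is at most
\[
\tfrac12(5+5)\ \text{ for }p\le4,\qquad
\tfrac53+\tfrac23\cdot5\ \text{ for }4<p\le7,\qquad
5\ \text{ for }p>7 .
\]
All three bounds equal $5$, and the first is attained at $p=0$. The ratio therefore tends to $(3+5)/(3+8)=8/11$. \qed

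\section{Conclusion}

The constant $0.7380243\ldots$ is the limit of an explicit curve of exact ratios, one for each range of values. The whole curve remains valid when independence is weakened to negative tail dependence. Under negative quadrant dependence the unbounded constant drops, but it stays above $0.7246$, and this bound carries over to any number of units. The exact constants for quadrant dependence and for multiple units remain open; both lie in $[50/69,\,8/11]$.

\end{document}
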